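\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\nn}{\mathsf n}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[$M$-functions of Hain--L\"ust operators]{A Borg--Marchenko theorem for
Hain--L\"ust operators and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the Weyl $M$-function of a Hain--L\"ust operator, that is, a
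Sturm--Liouville operator coupled to multiplication by a function $u$,
determines the coefficients. For smooth real coefficients with nowhere
vanishing coupling the answer is complete: it does if and only if $u$ is
monotone. Otherwise the operator lies in families of arbitrarily large
dimension along which the $M$-function is constant. The same criterion holds
for $N$ multiplication operators with disjoint ranges. For an open dense set of
smooth complex coefficients, the $2\times2$ matrix $M$ is singular on the whole
essential spectrum and determines all $2N+1$ coefficient functions within that
set.
\end{abstract}
\maketitle

\noindent{\bf AMS(MOS) Subject Classifications: 34A55, 34B07, 34B20, 47A10}

\section{Introduction}

The model for any inverse theory of Weyl functions is the theorem of Borg
\cite{Borg} and Marchenko \cite{Mar}: two equations $-y''+qy=\la y$ with the
same Titchmarsh--Weyl function have the same potential. Its abstract
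counterpart recovers a completely non-selfadjoint symmetric operator from its
Weyl function, but only up to unitary equivalence \cite{LT}.

Brown, Hinchcliffe, Marletta, Naboko and Wood \cite{BHMNW} asked what survives
for adjoint pairs of operators. They found that little can be expected without
using the structure of a concrete problem. The one example in their paper for
which the $M$-function does better than the abstract theory predicts is the
Hain--L\"ust operator
\begin{equation}\label{HL}
\begin{pmatrix}-\frac{d^2}{dx^2}+q(x)&w(x)\\ w(x)&u(x)\end{pmatrix}
\quad\text{in }L^2(0,1)\oplus L^2(0,1),
\end{equation}
which originates in magnetohydrodynamics \cite{HaLu}. Its essential spectrum is
the range of $u$. It is shown in \cite{BHMNW} that $M$ cannot see $u$ on the set
where $w=0$, and the expectation is expressed that generically it is singular on
the rest of the essential spectrum. This leaves the inverse problem proper: if
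$w$ has no zeros, does $M$ determine $q$, $u$ and $w^2$?

In this paper we solve that problem for smooth real coefficients.
\emph{The $M$-function determines the coefficients of \eqref{HL} if and only if
$u$ is monotone} (Theorems \ref{thm:mono} and \ref{thm:non}). In the uniqueness
statement $u$ may have critical points and intervals of constancy, and the
competing operator is not assumed to be monotone. In the converse, \emph{every}
operator with non-monotone $u$ has deformations, depending on as many parameters
as we please, which leave $M$ unchanged. Both results hold for any number $N$ of
multiplication operators with disjoint ranges. The whole matrix $M$ matters here:
the scalar Weyl function of the classical theorem never suffices when $u$ is
non-constant (Theorem \ref{thm:scalar}).

Non-uniqueness thus occurs on an open set of selfadjoint problems. The
non-selfadjoint problem behaves better. On an explicit open dense set of complex
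coefficients, the map from the $2N+1$ coefficient functions to $M$ is injective
(Theorem \ref{thm:complex}). In both settings $M$ is singular at every point of
the essential spectrum (Proposition \ref{prop:sing}), as expected in
\cite{BHMNW}. We do not treat coefficients which are merely bounded, nor real
multipliers whose ranges meet.

The results rest on one observation. The jump of $M$ at a point $t$ of the
essential spectrum is built from one unipotent matrix for each solution $x$ of
$u(x)=t$. If there is only one such matrix, it can be read off, and together
with the behaviour at $\la=\infty$ it fixes $x$. If there are two, only their
product is known. The product can be factorised in other ways, and we show that
nearby factorisations also come from Hain--L\"ust operators.

The closest earlier work is that of Brown, Marletta, Naboko and Wood
\cite{BMNW16}, who study detectable subspaces and unique determination for first
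and second order Hain--L\"ust operators; see also \cite{BMNW17}. As far as we
know, uniqueness for \eqref{HL} has been available only under analyticity
assumptions on the coefficients. For the direct spectral theory we refer to
\cite{ALMS,ALL}, and for a Borg--Marchenko theorem with poles in $\la$ which do
not move with $x$, to \cite{Sak}. Equation \eqref{ode} below is also a model of a
layered dispersive medium. For unrestricted dispersion, recovery from reflection
data is known to be impossible \cite{SH}. Several of our tools are borrowed. The
comparison of two fundamental matrices is the method of spectral mappings
\cite{Yur,Ben}, although we compare them at different points. We use
quasi-derivatives as in \cite{SS}, and the integrable kernels of \cite{IIKS}.
Section \ref{sec:non} adapts the dressing method \cite{ZS}, in which moving poles
are familiar from \cite{BZM}.

\section{Background on Hain--L\"ust operators and transfer matrices}

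Throughout, $N\ge1$ and we make the following assumptions:
\begin{enumerate}
\item $q,u_1,\dots,u_N,w_1,\dots,w_N\in C^\infty([0,1];\C)$;
\item $w_j(x)\ne0$, and $u_j(x)\ne u_k(x)$ for $j\neq k$, at every $x$.
\end{enumerate}
The maximal operator is
\[
L(y,z_1,\dots,z_N)=\Big(-y''+qy+\sum_jw_jz_j,\ w_1y+u_1z_1,\ \dots,\ w_Ny+u_Nz_N\Big)
\]
on $H^2(0,1)\times L^2(0,1)^N$. As in \cite{BHMNW}, let
$\Gamma_1=(-y'(1),y'(0))^T$ and $\Gamma_2=(y(1),y(0))^T$. For a $2\times2$ matrix
$B$, let $A_B$ be the restriction of $L$ to $\ker(\Gamma_1-B\Gamma_2)$, and for
$\la\in\rho(A_B)$ define $M_B(\la)$ by
$M_B(\la)(\Gamma_1-B\Gamma_2)=\Gamma_2$ on $\ker(L-\la)$. The spectrum of $A_B$
consists of the essential spectrum $E=\bigcup_ju_j([0,1])$ and of eigenvalues
\cite{ALMS}.

Put $r_j=w_j^2$. For $\la\notin E$ the equation $(L-\la)(y,z)=0$ reduces to
\begin{equation}\label{ode}
y''=(V-\la)y,\qquad V(x,\la)=q(x)+\sum_j\frac{r_j(x)}{\la-u_j(x)} .
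\end{equation}
Let $\Phi(x,x')=\Phi(x,x';\la)$ be the matrix which carries $(y,y')^T$ from $x'$
to $x$, and let $T=\Phi(1,0)$. For $\la\in\rho(A_B)$ the boundary values
$(\Gamma_1,\Gamma_2)$ of solutions form the plane
\begin{equation}\label{plane}
\{((I+BM_B(\la))h,\ M_B(\la)h):h\in\C^2\},
\end{equation}
which, up to the order and signs of the coordinates, is the graph of $T(\la)$.

Objects belonging to a second operator $\hat L$ will carry a hat.

\begin{defn}
The operators $L$ and $\hat L$ have the \emph{same $M$-function} if
$M_B=\hat M_B$ on $\rho(A_B)\cap\rho(\hat A_B)$ for every $B$. They have the
\emph{same coefficients} if $N=\hat N$, $q=\hat q$ and, after relabelling,
$u_j=\hat u_j$ and $r_j=\hat r_j$.

We call $L$ \emph{real and separated} if $q,u_j,w_j$ are real and the
\emph{bands} $u_j([0,1])$ are disjoint. We say that $L$ is \emph{in general
position} if no $u_j'$ has a zero and, whenever $u_j(x)=u_k(x')$ with
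$(j,x)\ne(k,x')$, we have $x,x'\in(0,1)$ and $u_j'(x)/u_k'(x')\notin\R$.
\end{defn}

Each $\la\notin E\cup\hat E$ lies in both resolvent sets for generic $B$. So
having the same $M$-function means that $T=\hat T$ off $E\cup\hat E$. One $B$ is
enough if both spectra are nowhere dense, which is always so for real
coefficients. For $N=1$ every real operator is separated. In general position
the curves $u_j$ have finitely many crossings.

For $f,g\in\C^2$ put $f\wedge g=f_1g_2-f_2g_1$, and let $[f]$ be the nilpotent
matrix $g\mapsto(g\wedge f)f$. Then $G[f]G^{-1}=[Gf]$ if $\det G=1$. We write
$\nn=[(0,1)^T]=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.
A \emph{root} of $t\in\C$ is a point $\xi$ at which $u_j(\xi)=t$ for some $j$.
It is \emph{simple} if $u_j'(\xi)\neq0$, and then we put
$c(\xi)=r_j(\xi)/u_j'(\xi)$.

\begin{lem}\label{lem:root}
Suppose that all roots of $t$ in $[a,b]$ are simple.
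\begin{enumerate}
\item For $\la\notin E$ near $t$ and $x,x'\in[a,b]$ we have
$\|\Phi(x,x')\|\le C\,l(x)\,l(x')$, where
$l(x)=1+\sum_j\big|\log|\la-u_j(x)|\big|$.
\item Let $\xi$ be the only root. There is a unique $\varphi\in C^1[a,b]$ which
solves \eqref{ode} for $\la=t$, $x\ne\xi$, and has $\varphi(\xi)=0$,
$\varphi'(\xi)=1$. Put $\bphi=(\varphi,\varphi')^T$ and let
$e\in\{a,b\}\setminus\{\xi\}$. As $\la\to t$, the first row of $\Phi(\xi,e)$
tends to the functional $g\mapsto g\wedge\bphi(e)$. The second row is
$-c(\xi)\log(\la-t)$ times the first, up to a bounded term.
\item If in addition $a<\xi<b$, then $\Phi(b,a)$ has limits $\Phi_+$ and $\Phi_-$
as $\la\to t$ from the left and the right of the oriented curve $u_j$, and
\begin{equation}\label{jump}
\Phi_+=\Phi_-\big(I-2\pi i\,c(\xi)[\bphi(a)]\big),\qquad \Phi_\pm\bphi(a)=\bphi(b).
\end{equation}
\item For real coefficients let $\pm$ refer instead to $\la\to t\pm i0$. Then
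\eqref{jump} holds with $|c(\xi)|$ in place of $c(\xi)$, and all its terms are
smooth in $t$. For any number of roots, all lying in $(a,b)$, a solution with
fixed data at $a$ converges uniformly as $\la\to t+i0$, and its limit $y$
satisfies
\begin{equation}\label{flux}
\Im(\bar yy')\big|_a^b=-\pi\sum_\xi|c(\xi)|\,|y(\xi)|^2 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to work on a short interval containing one root. There put
$c=r_j/u_j'$, let $\Lambda=\log(\la-u_j(x))$ be continuous in $x$, and set
$W=-c\Lambda$ and $v=y'-Wy$. Equation \eqref{ode} becomes
\[
y'=Wy+v,\qquad v'=(V-\la-W'-W^2)y-Wv .
\]
Here $V-W'-c'\Lambda$ and $\Im\Lambda$ are bounded, so the coefficients are
$O(1+\log^2|\la-u_j(x)|)$. They are bounded in $L^2$, uniformly in $\la$. Hence
the fundamental matrix of this system is bounded, which gives (1) and the last
claim of (2). Moreover the coefficients converge in $L^1$, and so $(y,v)$
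converges uniformly, whenever $\Lambda$ converges almost everywhere. This happens
between $e$ and $\xi$ as $\la\to t$, and on the whole interval if $\la$ stays on
one side of the curve.

The solution of the limiting system with $(y,v)(\xi)=(0,1)$ has $y=O(|x-\xi|)$,
so $Wy\to0$ at $\xi$. This is $\varphi$. On either side of $\xi$, every solution
vanishing at $\xi$ is a multiple of it. For any limiting solution, the Wronskian
$y\varphi'-y'\varphi$ is constant on each side and tends to $y(\xi)$. This proves
(2).

In (3) we may take $\Lambda_+=\Lambda_-$ for $x<\xi$, and then
$\Lambda_+-\Lambda_-=2\pi i$ for $x>\xi$. Let $y_\pm$ have the same data at $a$.
They have the same values of $(y,v)$ at $\xi$, so $y_+-y_-$ is a multiple of
$\varphi$ for $x>\xi$. Its derivative
$W_+(y_+-y_-)+(W_+-W_-)y_-+v_+-v_-$ tends to $-2\pi i\,c(\xi)y(\xi)$ as
$x\downarrow\xi$. This gives \eqref{jump}.

For real coefficients the upper half plane lies to the left of the curve exactly
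when $c>0$. With $u_j(x)-t$ as independent variable, the coefficients of the
limiting system are smooth functions of $t$ with values in $L^1$, whence the
smoothness. Finally \eqref{flux} is the limit of the integral of
$\Im(\bar yy')'=\Im(V-\la)|y|^2$.
\end{proof}

We shall also use the Liouville--Green asymptotics in the following form
\cite[Ch.~6]{Olv}. Let $y''=(k^2\omega^2+p)y$ on $[a,b]$, where $\omega>0$ is
smooth and $p=p(x,k)$ is bounded. Put $X=\int_a^x\omega$ and $\Delta=\diag(1,k)$.
For $\Re k\ge0$ and $|k|$ large there is a fundamental matrix
\begin{equation}\label{wkb}
\Delta\, Z\,\diag(e^{kX},e^{-kX}),\qquad
Z=\begin{pmatrix}\omega^{-1/2}&\omega^{-1/2}\\ \omega^{1/2}&-\omega^{1/2}\end{pmatrix}+O(1/k),
\end{equation}
where the error is uniform. This applies to \eqref{ode} as $\la\to\infty$, with
$k^2=-\la$ and $\omega=1$. For real coefficients it also applies as $\la\to t$ on
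an interval where $u_j\equiv t$, with $k^2=1/(\la-t)$ and $\omega=|w_j|$.

For real operators we call a point of a band \emph{regular} if all its roots are
simple and lie in $(0,1)$, for each operator under discussion. By Sard's theorem
the regular points are open and dense in any band of positive length.

\begin{prop}\label{prop:sing}
Let $L$ be real and separated, or in general position. Then $T$ does not extend
meromorphically to a neighbourhood of any point of $E$. If $\sigma(A_B)$ is
nowhere dense, then $M_B$ does not extend holomorphically to a neighbourhood of
any point of $\sigma(A_B)$.
\end{prop}

\begin{proof}
In general position, $T_+\ne T_-$ at all but finitely many points of $E$, by
\eqref{jump}. In the real case $T_-=\overline{T_+}$ at regular points, and $T_+$
is not real because, by \eqref{flux}, it does not preserve $\Im(\bar yy')$. If a
band is a single point, then $T$ grows there faster than any power, by
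\eqref{wkb}. This proves the first claim.

Suppose that $M_B$ is holomorphic near $t$. By \eqref{plane}, $T$ is meromorphic
there, so $t\notin E$. By continuity \eqref{plane} still describes the boundary
values of solutions at $\la=t$. Hence $t$ is not an eigenvalue of $A_B$.
\end{proof}

\section{How can the $M$-function locate a coefficient?}

In this section $T=\hat T$. We compare $\hat L$ at a point $x$ with $L$ at a point
$\eta$ by means of
\begin{equation}\label{Q}
Q(x,\eta)=\hat\Phi(x,0)\Phi(0,\eta)=\hat\Phi(x,1)\Phi(1,\eta).
\end{equation}
As a function of $\la$, it can be singular only where both expressions are. If
$x$ and $\eta$ range over intervals on which \eqref{wkb} applies, then
\begin{equation}\label{Qwkb}
\hat Z(x)^{-1}\Delta^{-1}Q(x,\eta)\Delta Z(\eta)=
\begin{pmatrix}C_{11}e^{k(\hat X-X)}&C_{12}e^{k(\hat X+X)}\\
C_{21}e^{-k(\hat X+X)}&C_{22}e^{k(X-\hat X)}\end{pmatrix},
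\end{equation}
where $\hat X=\hat X(x)$, $X=X(\eta)$, and the matrix $C$ depends only on $k$.
Moreover $\det C\to1$ as $k\to\infty$.

\begin{lem}\label{lem:Q}
\begin{enumerate}
\item The first row of $Q(x,x)$ tends to $(1,0)$ as $\la\to\infty$.
\item Suppose that $E=\hat E$, and that $t$ has exactly one root $\eta$ for $L$
and exactly one root $x$ for $\hat L$, both simple and in $(0,1)$. Then
$Q_{12}(x,\eta)\to0$ as $\la\to t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\eta=x$ the diagonal entries of \eqref{Qwkb} are constant in $x$, and
the moduli of the other two are monotone. At $x=0$ and $x=1$ we have $Q=I$, so
\eqref{Qwkb} is $I+O(1/k)$ there, and hence everywhere. Thus
$\Delta^{-1}Q\Delta=I+O(1/k)$.

(2) By \eqref{jump}, both $\bphi(0)$ and $\hat\bphi(0)$ span the range of
$T_-^{-1}T_+-I$. So the first rows of $\Phi(\eta,0)$ and $\hat\Phi(x,0)$ have
proportional limits, by Lemma \ref{lem:root}(2). The entry $Q_{12}$ is the
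determinant formed by these two rows.
\end{proof}

The next estimate is used for both uniqueness and non-uniqueness. Fix $d>0$ such
that $|u_j(x)-u_k(x)|>3d$ for all $x$ and $j\neq k$. Let $D_j=D_j(x)$ be the
closed disc with centre $u_j(x)$ and radius $d$.

\begin{lem}\label{lem:key}
There are $\delta,C>0$, depending only on $L$, with the following property. Let
$\ell=\max_j|x-\eta_j|\le\delta$. Let $p(\la)$ be a row vector, holomorphic
outside the discs $D_j$ and on their boundaries, with $p(\infty)=(1,0)$. Suppose
that each $p^{(j)}=p\,\Phi(x,\eta_j)$ extends holomorphically from $\partial D_j$
to $D_j$. Then its second component satisfies
\[
\big|p^{(j)}_2(u_j(\eta_j))-(x-\eta_j)\big|\le C\ell^2 .
\]
\end{lem}

\begin{proof}
Choose $\delta$ so that $|u_k(x')-u_k(x)|\le d/2$ whenever $|x'-x|\le\delta$.
Define $F$ on $\Sigma=\bigcup_j\partial D_j$ by $F=\Phi(x,\eta_j)$ on
$\partial D_j$. Then $F=I+O(\ell)$, and $F_{12}=x-\eta_j+O(\ell^2)$ on
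$\partial D_j$.

Let $\Pi$ be the Cauchy projection in $L^2(\Sigma)$ which annihilates functions
holomorphic in the discs, and fixes those which are holomorphic outside and
vanish at infinity. Its norm is bounded independently of $x$. Since $\Pi(pF)=0$,
\[
p-(1,0)=-\Pi\big(p(F-I)\big).
\]
For small $\delta$ this gives $p=(1,0)+O(\ell)$ in $L^2(\Sigma)$. The second
component now reads $p_2=-\Pi F_{12}+O(\ell^2)$. But $\Pi$ annihilates locally
constant functions, so $p_2=O(\ell^2)$. Therefore
$p_2^{(j)}=p_1F_{12}+p_2F_{22}=x-\eta_j+O(\ell^2)$ in $L^2(\partial D_j)$, and
Cauchy's formula completes the proof.
\end{proof}

Below, $\langle\eta,\eta'\rangle$ is the closed interval with end points
$\eta,\eta'$, in either order.

\begin{thm}\label{thm:rigid}
Let $T=\hat T$, $N=\hat N$ and $\hat u_j=u_j\circ\eta_j$, where the $\eta_j$ are
increasing homeomorphisms of $[0,1]$. Suppose that, for a dense set of $x$:
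\begin{enumerate}
\item[(a)] for each $\eta$, the matrix $Q(x,\eta)$ extends holomorphically to the
complement of the union of those arcs $u_k(\langle\eta,\eta_k(x)\rangle)$ for
which $\eta_k(x)\ne\eta$;
\item[(b)] for each $j$, $Q_{12}(x,\eta_j(x))\to0$ as $\la\to\hat u_j(x)$.
\end{enumerate}
Then $L$ and $\hat L$ have the same coefficients.
\end{thm}

\begin{proof}
Put $\ell(x)=\max_j|x-\eta_j(x)|$. Take $x$ in the dense set with
$\ell(x)\le\delta$, and let $p$ be the first row of $Q(x,x)$. Then $p^{(j)}$ is
the first row of $Q(x,\eta_j(x))$. By (a) its singularities lie in the discs
$D_k$ with $k\ne j$. In view of Lemma \ref{lem:Q}(1), Lemma \ref{lem:key}
applies, and (b) gives $\ell(x)\le C\ell(x)^2$. The continuous function $\ell$
therefore omits the interval $(0,\min(\delta,1/C))$. Since $\ell(0)=0$, it
vanishes identically.

Now (a) says that $Q(x,x)$ is entire, so its first row is $(1,0)$. Hence
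$\Phi(x,0)$ and $\hat\Phi(x,0)$ have the same first row for all $x$. The two
equations \eqref{ode} have the same solutions, and $V=\hat V$.
\end{proof}

\section{The generic non-selfadjoint case}

Let $L$ be in general position. The only root of $t=u_j(0)$ is $0$. Denote the
corresponding solution from Lemma \ref{lem:root}(2) by $\varphi_j$.

\begin{thm}\label{thm:complex}
At most $2^N$ sets of coefficients in general position have the same
$M$-function as $L$. If
\begin{equation}\label{nores}
\varphi_j(1)\ne0\qquad(j=1,\dots,N),
\end{equation}
then every operator in general position with the same $M$-function as $L$ has
the same coefficients as $L$.
\end{thm}

\begin{proof}
Let $\hat L$ be in general position with $\hat T=T$. Then $\hat E=E$ by
Proposition \ref{prop:sing}. The set $E$ determines the curves up to
parametrisation. Indeed, their $2N$ end points are the points near which $E$ is a
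half-arc, and a curve is traced from an end point by keeping the tangent
direction at each crossing. So $\hat N=N$ and, after relabelling,
$\hat u_j=u_j\circ\eta_j$ for diffeomorphisms $\eta_j$ of $[0,1]$.

Suppose that all the $\eta_j$ are increasing. By \eqref{Q}, the singularities of
$Q(x,\eta)$ lie in both of the sets
\[
\bigcup_ku_k\big([0,\max(\eta,\eta_k(x))]\big),\qquad
\bigcup_ku_k\big([\min(\eta,\eta_k(x)),1]\big).
\]
Their intersection consists of the arcs in Theorem \ref{thm:rigid}(a) and of
finitely many further points. These points are removable, since the growth of $Q$
there is bounded by a power of the logarithm, by Lemma \ref{lem:root}(1).
Condition (b) holds for all but finitely many $x$, by Lemma \ref{lem:Q}(2). Hence
the coefficients agree. Thus each choice of orientations of the $N$ curves is
realised at most once, which proves the first claim.

If $\eta_j$ is decreasing, then $t=u_j(0)=\hat u_j(1)$. Lemma \ref{lem:root}(2),
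applied to $\hat\Phi(1,0)$, shows that $T_{11}$ is bounded near $t$. Applied to
$\Phi(0,1)=T^{-1}$, it gives $T_{12}\to\varphi_j(1)$ and
$T_{11}=c(0)\,T_{12}\log(\la-t)+O(1)$. So $\varphi_j(1)=0$, which \eqref{nores}
excludes.
\end{proof}

\begin{rem}
The coefficients which are in general position and satisfy \eqref{nores} form an
open dense subset of $C^\infty([0,1];\C)^{2N+1}$. For general position this is
the usual transversality theorem. The numbers $\varphi_j(1)$ are continuous in
the coefficients, by the proof of Lemma \ref{lem:root}, and they are entire in
$z$ when $q$ is replaced by $q+z$. If $\varphi_j(1)=0$, then
$\int(|\varphi_j'|^2+(V-t+z)|\varphi_j|^2)=0$. As $|V|\le C/x$, Hardy's
inequality rules this out for large positive $z$. So \eqref{nores} fails only for
a discrete set of $z$.
\end{rem}

\section{Selfadjoint operators with monotone multipliers}

Monotonicity is meant in the wide sense, and its direction may depend on $j$.

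\begin{thm}\label{thm:mono}
Let $L$ and $\hat L$ be real and separated, with the same $M$-function. If every
$u_j$ is monotone, then $L$ and $\hat L$ have the same coefficients.
\end{thm}

By Proposition \ref{prop:sing} the two operators have the same bands. Fix one of
them, and write $u,\hat u,w,\hat w$ for the corresponding coefficients. We first
show that $\hat u$ is monotone in the same direction as $u$. This is trivial if
the band is a point. Otherwise, reflecting both problems if necessary, we may
suppose in the next two lemmas that $u$ is non-decreasing, with maximum
$\beta=u(1)$.

Let $t$ be a regular point of the band. It has a single root for $L$; let
$\varphi_t$ be the solution from Lemma \ref{lem:root}(2). The left hand side of
\eqref{flux} on $[0,1]$ is determined by $T_+$ and the initial data, and it
vanishes for $\varphi_t$. Consequently:
\begin{equation}\label{null}
\parbox{0.85\textwidth}{the limiting solution for $\hat L$ with initial data
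$\bphi_t(0)$ vanishes at every root of $t$, and has the data $\bphi_t(1)$ at
$x=1$.}
\end{equation}
This solution does not vanish identically between two roots, because the
limiting transfer matrices have determinant one.

\begin{lem}\label{lem:valley}
There are no points $x_1<x_2<x_3$ with
$\hat u(x_2)<\min(\hat u(x_1),\hat u(x_3))$.
\end{lem}

\begin{proof}
Otherwise we may assume that $x_2$ minimises $\hat u$ on $[x_1,x_3]$. Take a
regular $t$ slightly larger than $\hat u(x_2)$. The component of $\{\hat u<t\}$
containing $x_2$ is bounded by two roots. On it $t-\hat u$ is positive and small,
so $\hat V-t>0$. By the maximum principle no non-trivial solution vanishes at
both ends, contrary to \eqref{null}.
\end{proof}

\begin{lem}\label{lem:top}
The function $\hat u$ is non-decreasing.
\end{lem}

\begin{proof}
By Lemma \ref{lem:valley} it suffices to show that $\hat u(1)=\beta$. Suppose
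that $\hat u(1)<\beta$. Then $\{\hat u=\beta\}=[a_0,a_1]$ with $a_1<1$. Moreover
$\hat u$ is non-decreasing on $[0,a_0]$ and non-increasing on $[a_1,1]$.

\emph{Case 1: $u'(1)>0$.} For regular $t\in(\hat u(1),\beta)$ let $\hat\xi(t)$ be
the last root for $\hat L$. Let $\theta(t)$ be the Pr\"ufer angle at $x=1$ of the
solution vanishing at $\hat\xi(t)$, where $\tan\theta=y/y'$ and the angle starts
from zero. On $(\hat\xi(t),1]$ we have $\hat u<t$. So $\hat V-t$ is bounded
below there, uniformly in $t$, and $\theta(t)$ is bounded. As $t$ increases,
$\hat\xi(t)$ and $\hat V-t$ both decrease, so $\theta(t)$ increases, by Sturm's
comparison theorem. Hence $\theta(t)$ tends to a limit from below as
$t\uparrow\beta$, and $\tan\theta(t)$ cannot tend to zero through positive
values.

However $\tan\theta(t)=\varphi_t(1)/\varphi_t'(1)$, by \eqref{null}. The root
$\xi$ of $t$ for $L$ tends to $1$, and $|V-t|\le C/(x-\xi)$ on $(\xi,1]$. Thus
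$\varphi_t'=1+O(1-\xi)$ there, and $\varphi_t(1)/\varphi_t'(1)\sim1-\xi$. This is
a contradiction.

\emph{Case 2: $u'(1)=0$.} Let $\la=\beta+\eps$ with $\eps>0$ small. For a real
solution whose data at $0$ do not depend on $\la$,
\[
\cN(y):=\int_0^1\Big(1+\sum_j\frac{r_j}{(\la-u_j)^2}\Big)y^2\,dx
=(y'\partial_\la y-y\,\partial_\la y')(1).
\]
So the minimum $\gamma(\eps)$ of $\cN(y)/(y(1)^2+y'(1)^2)$, taken over the
non-trivial real solutions, is the same for $L$ and $\hat L$.

For $L$ we have $\eps\le\la-u\le C\eps$ on $[1-\sqrt\eps,1]$. Rescaling this
interval to unit length gives an equation with bounded coefficients. Hence the
integral of $y^2$ over it is at least $c\sqrt\eps\,(y(1)^2+\eps y'(1)^2)$, and
\begin{equation}\label{lower}
\gamma(\eps)\ge c\,\eps^{-1/2}.
\end{equation}

For $\hat L$ let $\cJ=[a_-,a_+]$, with $a_+<1$, be a small fixed neighbourhood of
$[a_0,a_1]$ in $[0,1]$. On $\cJ$ we have $P:=\hat V-\la=g/(\la-\hat u)$, where
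$g>0$ and $g,1/g,g'$ are bounded uniformly in $\eps$. Take the solution with
$y(a_-)=0$ and $y'(a_+)=1$. It is convex on $\cJ$, with $0<y'\le1$. Outside $\cJ$
the coefficients are bounded, so
\[
\gamma(\eps)\le C+C\int_\cJ P^2y^2 .
\]
If $a_1=0$ and $\hat u'(0)<0$, then $P\le C/x$ and $y\le x$, which contradicts
\eqref{lower}.

In all other cases $\hat u'=0$ on $[a_0,a_1]$. Integrating
$|(\hat u'^2)'|\le C|\hat u'|$ on either side of this interval gives
$\hat u'^2\le C(\beta-\hat u)$. So $P^{-1/2}$ has a Lipschitz constant $C_1$ on
$\cJ$ which is independent of $\eps$. The function $h=y/y'$ satisfies
$h'=1-Ph^2$ and $h(a_-)=0$. Choose $C_2>0$ with $C_2^2-1>C_1C_2$. Then
$h<C_2P^{-1/2}$, as one sees by comparing derivatives at a first point of
equality. Therefore $P^2y^2=Ph\,y'y''\le C\eps^{-1/2}y'y''$, and for fixed
$\xi\in(a_1,a_+)$,
\[
\gamma(\eps)\le C\eps^{-1/2}y'(\xi)^2+C_\xi ,
\]
with $C$ independent of $\xi$. Convexity also gives
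\[
1\ge\int_\xi^{a_+}Py\,dx\ge c\,y'(\xi)\int_\xi^{a_+}\frac{x-\xi}{\eps+(x-a_1)^2}\,dx .
\]
The last integral tends to infinity if we let first $\eps\to0$ and then
$\xi\downarrow a_1$. Hence $\eps^{1/2}\gamma(\eps)\to0$, again contradicting
\eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
We construct the homeomorphism required by Theorem \ref{thm:rigid} for the chosen
band. Let $U$ be an open disc containing this band whose closure meets no other.
As $u$ and $\hat u$ are monotone in the same direction, \eqref{Q} shows that the
singularities of $Q(x,\eta)$ in $U$ lie in $\langle\hat u(x),u(\eta)\rangle$.

Call $(x,\eta)$ \emph{matched} if $\hat u(x)=u(\eta)=t$ for some $t$, the matrix
$Q(x,\eta)$ is holomorphic at $t$, and $Q_{12}$ vanishes at $t$. Matched pairs
form a closed set, by Cauchy's formula on $\partial U$. The pairs $(0,0)$ and
$(1,1)$ are matched. So is the pair of roots of any regular $t$, by Lemmas
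\ref{lem:root}(1) and \ref{lem:Q}(2).

Now let $t$ be any point of the band, with level sets $\{\hat u=t\}=[x^-,x^+]$
and $\{u=t\}=[\eta^-,\eta^+]$. Each of $(x^\pm,\eta^\pm)$ is either $(0,0)$ or
$(1,1)$, or a limit of pairs of roots of regular points. So both are matched. We
use \eqref{Qwkb} on these two intervals, with $k^2=1/(\la-t)$. Note that
\[
\Delta^{-1}Q\Delta=\begin{pmatrix}Q_{11}&kQ_{12}\\k^{-1}Q_{21}&Q_{22}\end{pmatrix}.
\]
Since $t$ is at worst an isolated singularity of $Q$, a pair in
$[x^-,x^+]\times[\eta^-,\eta^+]$ is matched if and only if \eqref{Qwkb} is
bounded as $k\to\infty$, $\Re k\ge0$.

If $\hat X(x^+)>X(\eta^+)$, then boundedness at $(x^+,\eta^+)$ forces the first
row of $C$ to tend to zero as $k\to+\infty$. The opposite inequality does the
same for the second column. Both contradict $\det C\to1$, so
$\hat X(x^+)=X(\eta^+)$. The equation $\hat X(x)=X(\eta)$, that is
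\[
\int_{x^-}^x|\hat w|=\int_{\eta^-}^\eta|w|,
\]
therefore defines an increasing bijection between the two level sets. Along its
graph each entry of \eqref{Qwkb} has monotone modulus and is bounded at both
ends. So the graph consists of matched pairs.

Combining these bijections for all $t$, we obtain an increasing bijection of
$[0,1]$, hence a homeomorphism, whose graph consists of matched pairs. Call it
$\eta_j$, where $j$ is the index of the band. Conditions (a) and (b) of Theorem
\ref{thm:rigid} now hold for every $x$, and the result follows.
\end{proof}

\section{Deformations which the $M$-function cannot see}\label{sec:non}

In this section $L$ is real and separated, and $\pm$ refers to the upper and
lower half planes. We extend the coefficients smoothly a little beyond $[0,1]$,
and $E$ now refers to the extension. Our plan is to prescribe a new jump for the
fundamental matrix, and to show that the result again solves an equation of the
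form \eqref{ode}.

We call a function of $\la\notin\R$ and of some real parameters \emph{tame} if it
is smooth in the parameters and each derivative is locally bounded by a negative
power of $|\Im\la|$. If a tame function extends holomorphically in $\la$ to a
fixed domain, then the extension is smooth in the parameters. To see this, use
Cauchy's formula on a small circle centred on $\R$, after multiplying by a high
power of a polynomial which vanishes at the two real points of the circle.

\begin{lem}\label{lem:model}
Let $\cI$ be a compact interval, $e$ one of its end points and $\varsigma=\pm1$.
Let $f:\cI\to\R^2$ be smooth, with
$|\cI|\sup|f(t)\wedge f(t')|/|t-t'|<1$. For $s$ in the interior of $\cI$ there is
a matrix $\Psi(\la)$, holomorphic off $\langle e,s\rangle$ and of at most
logarithmic growth at $e$ and $s$, such that $\det\Psi=1$,
$\Psi(\bar\la)=\overline{\Psi(\la)}$ and
\[
\Psi_+=\Psi_-(I-2\pi i\varsigma[f])\ \text{ inside }\langle e,s\rangle,\qquad
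\partial_s\Psi\,\Psi^{-1}=\frac{R}{\la-s},
\]
where $R$ is nilpotent and independent of $\la$. The matrix $\Psi$ depends only on
the restriction of $f$ to $\langle e,s\rangle$. It is tame in $s$ and in any
parameters on which $f$ depends smoothly.
\end{lem}

\begin{proof}
Following \cite{IIKS}, solve
\[
F(t)=f(t)+\varsigma\int_{\langle e,s\rangle}\frac{f(t)\wedge f(t')}{t-t'}F(t')\,dt'
\]
by a Neumann series. The kernel is smooth, so $F$ is smooth in all variables. Put
\[
\Psi(\la)g=g+\varsigma\int_{\langle e,s\rangle}\frac{g\wedge f(t)}{\la-t}F(t)\,dt .
\]
Then $\Psi(t\pm i0)f(t)=F(t)$, and the jump relation follows from the Plemelj
formulae. The determinant has no jump, has removable singularities at $e$ and $s$,
and tends to $1$ at infinity, so it equals $1$. Likewise
$\partial_s\Psi\,\Psi^{-1}$ has no jump, is regular at $e$ and vanishes at
infinity. Near $s$ it maps $g$ to
$\pm(g\wedge\Psi(\la)f(s))F(s)/(\la-s)+O(\log^2|\la-s|)$. Hence it equals
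$\pm[F(s)]/(\la-s)$.
\end{proof}

Choose open discs $U_k$ centred on $\R$, with disjoint closures, each containing
one band. Fix $[a,b]\subset[0,1]$ and write $\Phi(\eta)=\Phi(\eta,a)$. Let
$D\Subset U_1$ be an open disc centred on $\R$ whose closure meets $\R$ in
regular points of the first band. Let $K\subset D\cap\R$ be a compact interval of
positive length. By Lemma \ref{lem:root}(1) and \eqref{ode}, $\Phi(\eta)$ is tame
in $D$.

\begin{defn}
A \emph{modification} is a tame family of matrices $\Theta(\eta,\eps)$, defined
for $\eta$ near $[a,b]$ and $\eps$ near $0\in\R^n$, holomorphic in
$\la\in D\setminus\R$, with $\det\Theta=1$ and
$\Theta(\bar\la)=\overline{\Theta(\la)}$, such that:
\begin{enumerate}
\item $\Theta(\eta,0)=\Phi(\eta)$, and $\Theta\,\Phi(\eta)^{-1}$ extends
holomorphically to $D\setminus K$;
\item $\partial_\eta\Theta\,\Theta^{-1}$ extends holomorphically to $D$, apart
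from a possible simple pole at $u_1(\eta)$ with nilpotent residue.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:dress}
Let $\Theta$ be a modification and $x\in[a,b]$. For small $\eps$ and for
$\eta_1,\dots,\eta_N$ near $x$ there is a unique matrix $Y$, holomorphic off $E$
with determinant one, such that
\begin{enumerate}
\item[(Y1)] $Y\Phi(x)^{-1}\to I$ as $\la\to\infty$;
\item[(Y2)] $G_k=Y\Phi(\eta_k)^{-1}$ extends holomorphically to $U_k\setminus K$;
\item[(Y3)] $Y\Theta(\eta_1,\eps)^{-1}$ extends holomorphically to $D$.
\end{enumerate}
There are smooth functions $\eta_k(x,\eps)$ with $\eta_k(x,0)=x$ along which the
entries of the first row of $Y$ solve an equation \eqref{ode} on $[a,b]$. Its
coefficients $\hat q$, $\hat r_k>0$ and $\hat u_k=u_k(\eta_k(x,\eps))$ are real,
are smooth in $(x,\eps)$, and are those of $L$ when $\eps=0$. Moreover:
\begin{enumerate}
\item[(i)] If $u_1(x)\notin K$ and all $(G_k)_{12}$ vanish when
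$\eta_1=\dots=\eta_N=x$, then $\eta_k(x,\eps)=x$.
\item[(ii)] On any interval where $\Theta(x,\eps)=\Phi(x)$ and $u_1(x)\notin K$,
we have $\eta_k(x,\eps)=x$ and $Y=\Phi(x)$, and the coefficients are those of $L$.
\end{enumerate}
\end{prop}

\begin{proof}
The quotient of two solutions is entire and tends to $I$, which gives uniqueness,
and hence $Y(\bar\la)=\overline{Y(\la)}$. For existence take a disc $D_0$ with
$K\subset D_0\Subset D$. Define $Y^0$ to be $\Phi(x)$ outside the discs $U_k$,
$\Phi(\eta_k)$ in $U_k\setminus D_0$, and $\Theta(\eta_1,\eps)$ in $D_0$. We seek
$Y=HY^0$, where $H$ is holomorphic off the circles $\partial U_k$ and
$\partial D_0$, and $H(\infty)=I$. The jumps required of $H$ are
$\Phi(x,\eta_k)$ on $\partial U_k$ and $\Theta\,\Phi(\eta_1)^{-1}$ on
$\partial D_0$. They are holomorphic near these circles, have determinant one,
are smooth in the parameters and are uniformly close to $I$. Such a
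Riemann--Hilbert problem is solved by the Neumann series for the Cauchy operator
\cite{CG}. The solution has determinant one and is smooth in the parameters. This
gives (Y1)--(Y3).

Write $H=I+H_1/\la+\dots$ at infinity. By (Y2) and (Y3),
$\partial_xY\,Y^{-1}$ is entire. For large $\la$ it equals
$\partial_xH\,H^{-1}+H\left(\begin{smallmatrix}0&1\\V-\la&0\end{smallmatrix}\right)H^{-1}$.
So, by Liouville's theorem,
\[
\partial_xY\,Y^{-1}=\begin{pmatrix}-\mu&1\\ \nu-\la&\mu\end{pmatrix},\qquad
\mu=(H_1)_{12},\quad\nu=q+(H_1)_{11}-(H_1)_{22}.
\]
Similarly $\partial_{\eta_k}Y\,Y^{-1}$ vanishes at infinity, and its only
singularity is a simple pole at $u_k(\eta_k)$ with nilpotent residue. Hence
\[
\partial_{\eta_k}Y\,Y^{-1}=\frac{R_k}{\la-u_k(\eta_k)},
\]
where $R_k=\partial_{\eta_k}H_1$ is real, nilpotent and smooth in the parameters.

We choose the $\eta_k$ so that $(R_k)_{11}=0$ for every $k$. When $\eps=0$, the
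matrix $G_k$ is holomorphic in all of $U_k$, and
$R_k=r_k(\eta_k)G_k\nn G_k^{-1}$, evaluated at $\la=u_k(\eta_k)$. Lemma
\ref{lem:key} applies to the first row of $Y\Phi(x)^{-1}$, and it gives
\[
(R_k)_{11}=r_k(\eta_k)(G_k)_{12}(G_k)_{22}=r_k(x)(x-\eta_k)+O(\ell^2).
\]
So the Jacobian in $(\eta_1,\dots,\eta_N)$ at $(x,\dots,x)$ is $-\diag(r_k(x))$.
The implicit function theorem yields locally unique smooth solutions
$\eta_k(x,\eps)$. Along them $R_k$ is nilpotent, is close to $r_k(x)\nn$ and has
zero diagonal. Hence $R_k=\kappa_k\nn$ with $\kappa_k>0$.

With primes denoting total derivatives in $x$, a column $(y,v)^T$ of $Y$ now
satisfies
\[
y'=-\mu y+v,\qquad
v'=\Big(\nu-\la+\sum_k\frac{\eta_k'\kappa_k}{\la-\hat u_k}\Big)y+\mu v .
\]
Eliminating $v$ gives \eqref{ode} with $\hat q=\nu+\mu^2-\mu'$ and
$\hat r_k=\eta_k'\kappa_k$.

In (i), the formula $(R_k)_{11}=r_k(G_k)_{12}(G_k)_{22}$ is valid because
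$u_k(x)\notin K$, and the claim follows from local uniqueness. In (ii),
$Y=\Phi(x)$ satisfies (Y1)--(Y3) with all $\eta_k=x$, so (i) applies.
\end{proof}

\begin{thm}\label{thm:non}
Let $L$ be real and separated, and suppose that some $u_j$ is not monotone. Then
for every $n$ there is a smooth family $L_\eps$ of real and separated operators,
defined for $\eps$ near $0\in\R^n$, such that $L_0=L$, all the $L_\eps$ have the
same $M$-function, and no two of them have the same coefficients. Their
coefficients agree with those of $L$ near $x=0$ and $x=1$.
\end{thm}

\begin{proof}
Say $u=u_1$ is not monotone. Then some regular point has at least two roots.
Choose $0<a<x_0<b<1$ and a short interval $\cI$ of regular points so that each
$t\in\cI$ has exactly two roots in $[a,b]$, with
$a<\xi_1(t)<x_0<\xi_2(t)<b$. Let $\bphi_1,\bphi_2$ be the corresponding solutions
on $[a,x_0]$ and $[x_0,b]$, and put
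\[
f=|c(\xi_1)|^{1/2}\bphi_1(a),\qquad h=|c(\xi_2)|^{1/2}\bphi_2(b),\qquad S=\Phi(b,a).
\]
By Lemma \ref{lem:root}, $f$ and $h$ are smooth, real and non-zero on $\cI$, and
\begin{equation}\label{fact}
S_+=(I-2\pi i[h])\,S_-\,(I-2\pi i[f]).
\end{equation}
Shrink $\cI$ so that Lemma \ref{lem:model} applies to $f$ and $h$, and so that
$\bphi_1(x_0)\wedge\bphi_2(x_0)$ vanishes either nowhere or identically on $\cI$.
Choose $D$ and $K$ with $\bar D\cap\R$ in the interior of $\cI$. Let
$\alpha=\sum_{i=1}^n\eps_i\chi_i$, where the $\chi_i$ are linearly independent
smooth real functions supported in $K$.

\emph{Step 1: other factorisations.} We find smooth real $f_\eps,h_\eps$ which
equal $f,h$ wherever $\alpha=0$ and which satisfy \eqref{fact} with the same
$S_\pm$.

Suppose first that $\bphi_1(x_0)\wedge\bphi_2(x_0)\ne0$, and let $J=S_-^{-1}S_+$.
Then $\bar J=J^{-1}$, so $\Omega=i(J-J^{-1})$ is real and has trace zero. By
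\eqref{fact},
\[
\operatorname{tr}J=2+4\pi^2(f\wedge S_-^{-1}h)^2
=2+4\pi^2|c(\xi_1)c(\xi_2)|\,(\bphi_1(x_0)\wedge\bphi_2(x_0))^2>2,
\]
so $\Omega$ is invertible. The real matrix $g=\exp(\alpha\Omega)$ commutes with
$J$. Hence $g_1=S_-gS_-^{-1}=S_+gS_+^{-1}$ is real too. Multiplying \eqref{fact}
by $g_1$ on the left and by $g^{-1}$ on the right shows that we may take
$f_\eps=gf$ and $h_\eps=g_1h$.

In the other case $S_-f=\kappa h$ with $\kappa$ smooth and real, and \eqref{fact}
reads $S_+=(I-2\pi i(1+\kappa^2)[h])S_-$. We take $f_\eps=(1+\alpha)^{1/2}f$ and
$h_\eps=(1-\alpha\kappa^2)^{1/2}h$.

In both cases $\partial f_\eps/\partial\alpha\neq0$ at $\alpha=0$. So, for small
$\eps$, the function $[f_\eps]$ determines $\alpha$, and hence $\eps$.

\emph{Step 2: the modification.} Let $\vartheta$ be a smooth non-decreasing map
of $\R$ into the interior of $\cI$ which is the identity near $\bar D\cap\R$, and
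put $s=\vartheta(u(\eta))$. The points $u(a)$ and $u(b)$ lie on the same side of
$\cI$; let $e$ be the end point of $\cI$ on that side. Let $\Psi^l_\eps$ and
$\Psi^r_\eps$ be the matrices of Lemma \ref{lem:model} for
$(f_\eps,\varsigma=1)$ and $(h_\eps,\varsigma=-1)$ respectively. Put
\[
\Theta^l=\Phi(\eta,a)(\Psi_0^l)^{-1}\Psi_\eps^l,\qquad
\Theta^r=\Phi(\eta,b)(\Psi_0^r)^{-1}\Psi_\eps^r\,S,
\]
for $\eta$ near $[a,x_0]$ and near $[x_0,b]$ respectively.

By \eqref{jump}, the matrices $\Phi(\eta,a)(\Psi_0^l)^{-1}$ and
$\Phi(\eta,b)(\Psi_0^r)^{-1}$ have no jump in $D$. Their singularity at
$u(\eta)$ is removable, so they are holomorphic in $D$. For the same reasons
$\Psi_\eps\Psi_0^{-1}$ is holomorphic in $D\setminus K$, for either superscript.
So $\Theta^l$ and $\Theta^r$ have all the properties of a modification on their
intervals.

For $\eta$ near $x_0$ both have the jump $I-2\pi i[f_\eps]$ on the whole of
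$D\cap\R$. For $\Theta^r$ this is precisely \eqref{fact} for $f_\eps$ and
$h_\eps$. Hence $\Theta^r=G(\eta,\eps)\Theta^l$ there, with $G$ holomorphic in $D$
and $G(\eta,0)=I$. We join the two families by
$G(\eta,\zeta(\eta)\eps)\Theta^l$, where $\zeta$ rises smoothly from $0$ to $1$
near $x_0$. The result is a modification $\Theta$.

\emph{Step 3: conclusion.} For $\eta$ near $a$ or $b$ the interval
$\langle e,s\rangle$ misses $K$, so $\Theta=\Phi(\eta)$. By Proposition
\ref{prop:dress}(ii), the new coefficients agree with the old ones near $a$ and
$b$, and the new transfer matrix from $a$ to $b$ is again $S$. Keep the old
coefficients outside $[a,b]$, and let $\hat w_k$ be the square root of $\hat r_k$
with the sign of $w_k$. This defines $L_\eps$, which has the same bands and the
same matrix $T$ as $L$.

Finally, the new transfer matrix from $a$ to $x_0$ is
$\left(\begin{smallmatrix}1&0\\-\mu&1\end{smallmatrix}\right)Y$. By (Y3) its jump
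on $D\cap\R$ is $I-2\pi i[f_\eps]$. So the coefficients of $L_\eps$ determine
$\eps$.
\end{proof}

\begin{ex}
Let $q=0$ and $w=1$ in \eqref{HL}. If $u(x)=(x-\frac12)^k$, $k\ge1$, then the
$M$-function determines the coefficients, among all smooth real ones with nowhere
vanishing coupling, exactly when $k$ is odd. For even $k$ there is no conflict
with \cite{LT}: the completely non-selfadjoint parts of the minimal operators of
the $L_\eps$ are all unitarily equivalent. The loss of information also differs
from the one in \cite[Section 5]{BHMNW}, which requires $w$ to vanish on a set of
positive measure.
\end{ex}

The same construction shows that Theorem \ref{thm:mono} fails for the scalar
Titchmarsh--Weyl function $m=y'(0)/y(0)$, where $y$ solves \eqref{ode} and
$y(1)=0$.

\begin{thm}\label{thm:scalar}
Let $L$ be real and separated, and suppose that some $u_j$ is not constant. Then
for every $n$ the operator $L$ lies in a smooth $n$-parameter family of real and
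separated operators with distinct coefficients and the same function $m$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:non} we may suppose that $u_1$ is monotone and non-constant.
Take $[a,b]=[0,1]$ and a short interval $\cI$ of regular points, each of which has
one root. Define $f,D,K,\alpha$ as before. Let $\tau$ be the first row of $T$, so
that $m=-\tau_1/\tau_2$. By \eqref{jump}, the number $p=\tau_\pm f$ is real and
$\Im\tau_-=\pi p\,(\cdot\wedge f)$. We may assume that $p$ vanishes identically or
nowhere on $\cI$. We claim that there are $f_\eps$ and a scalar function $A$,
holomorphic off $K$ with $A(\infty)=1$, such that
\begin{equation}\label{row}
(A\tau)_+=(A\tau)_-(I-2\pi i[f_\eps])\quad\text{on }\cI .
\end{equation}

If $p\equiv0$, take $f_\eps=(1+\alpha)f$ and $A=1$. Otherwise define them by
\[
\Im(e^{i\alpha}\tau_-)=\pi p\,(\cdot\wedge f_\eps),\qquad
A(\la)=\exp\Big(\frac1\pi\int\frac{\alpha(t)\,dt}{\la-t}\Big).
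\]
The determinant with rows $\Re(e^{i\alpha}\tau_-)$ and $\Im(e^{i\alpha}\tau_-)$
does not depend on $\alpha$, and it equals $-\pi p\,e^{i\alpha}\tau_-f_\eps$. So
$e^{i\alpha}\tau_-f_\eps=p$. Since $A_\pm=|A_\pm|e^{\mp i\alpha}$ and
$\tau_+=\overline{\tau_-}$, we obtain \eqref{row}. In both cases $[f_\eps]$
determines $\eps$, for small $\eps$.

Apply Proposition \ref{prop:dress} to $\Theta^l$, which is now defined for all
$\eta$ near $[0,1]$, with $e$ on the side of $u_1(0)$. Nothing changes near
$x=0$. At $x=\eta_1=\dots=\eta_N=1$ the row $A\tau Y^{-1}$ is entire, by (Y2),
(Y3) and \eqref{row}, and it tends to $(1,0)$ at infinity. So the first row of
$Y$ is $A\tau$, and that of each $G_k$ is $(A,0)$. By Proposition
\ref{prop:dress}(i), $\eta_k(1,\eps)=1$. The new operator therefore has the same
bands, and the first row of its matrix $\hat T$ is $A\tau$. Hence $\hat m=m$. The
jump of $\hat T$ is $I-2\pi i[f_\eps]$, so the coefficients determine $\eps$.
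\end{proof}

\end{document}
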